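\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs,enumitem,microtype}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\conv}{conv}

\title{A Note on a Simpler Subquadratic FPTAS for Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Lian, Mao, and Zhang recently proved that if integer
$(\min,+)$-convolution takes $\Ot(m^\rho)$ time for some $1<\rho<2$, then
$0$--$1$ Knapsack has a randomized approximation scheme with running time
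$\Ot(n+(1/\eps)^{1+\rho/2})$. We give a short, self-contained proof of this
theorem. Our algorithm hashes the items into lists and merges the lists in
pairs, using one convolution for each Lagrange multiplier in a geometric
grid. A whole round of merges loses only three units of scaled profit, however
many merges it contains. The proof needs no additive combinatorics, Monge
matrix searching, number-theoretic rounding, or covering functions.
\end{abstract}

\section{Introduction}\label{sec:introduction}
An instance of Knapsack consists of an integer capacity $t\ge0$ and a set $I$
of $n$ items with integer weights $w_i\ge1$ and integer profits $p_i\ge0$.
A subset of $I$ is feasible if it weighs at most $t$, and $\OPT$ denotes the
largest profit of a feasible subset. For $0<\eps\le1$, a fully polynomial-time
approximation scheme (FPTAS) must find a feasible subset of profit at least
$\OPT/(1+\eps)$, spending time polynomial in $1/\eps$ and the input size.

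Table~\ref{tab:history} traces the running time of such schemes. The
quadratic bound of~\cite{CLMZ25,Mao24} cannot be improved by a polynomial
factor unless $(\min,+)$-convolution has a truly subquadratic
algorithm~\cite{CMWW19,KPS17}. For integer inputs, such an algorithm now
follows from the work of Alman and Vassilevska Williams~\cite{AV26}.
Chen, Lian, Mao, and Zhang~\cite{CLMZ26} then showed that half of any saving
in the convolution exponent carries over to Knapsack. Their hypothesis and
their theorem are as follows.

\begin{table}[t]
\centering
\caption{Some approximation schemes for Knapsack. Randomized bounds carry a
dagger, and $\rho$ is the exponent in Assumption~\ref{ass:convolution}.}
\label{tab:history}
\begin{tabular}{@{}ll@{}}
\toprule
Running time & Reference\\
\midrule
$\Ot(n+(1/\eps)^4)$ & Ibarra and Kim~\cite{IK75}\\
$\Ot(n+(1/\eps)^{12/5})$ & Chan~\cite{Chan18}\\
$\Ot(n+(1/\eps)^{9/4})$ & Jin~\cite{Jin19}\\
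$\Ot(n+(1/\eps)^{11/5})^\dagger$ & Deng, Jin, and Mao~\cite{DJM23}\\
$\Ot(n+(1/\eps)^2)$ & Chen, Lian, Mao, and Zhang~\cite{CLMZ25}; Mao~\cite{Mao24}\\
$\Ot(n+(1/\eps)^{1+\rho/2})^\dagger$ & Chen, Lian, Mao, and Zhang~\cite{CLMZ26}; new proof here\\
\bottomrule
\end{tabular}
\end{table}

\begin{assumption}[Integer convolution]\label{ass:convolution}
For a constant $1<\rho<2$, there is an algorithm for the
$(\min,+)$-convolution of two arrays of length at most $m$, each entry being
$+\infty$ or an integer of at most $b$ bits, that uses
$\Ot(m^\rho)\poly(b+\log(1/\eta))$ bit operations. On any input, and over its
own fresh random bits, it errs with probability at most $\eta$.
\end{assumption}

\begin{theorem}[\cite{CLMZ26}]\label{thm:main}
Suppose that Assumption~\ref{ass:convolution} holds, and fix $a>0$. There is a
randomized algorithm for Knapsack that outputs a feasible subset whose profit,
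with probability at least $1-(n+1/\eps+2)^{-a}$, is at least $\OPT/(1+\eps)$.
If the input integers are bounded by a polynomial in $n+1/\eps$, its running
time is
\[
 \Ot\left(n+\left(\frac1\eps\right)^{1+\rho/2}\right).
\]
Otherwise this bound is multiplied by a polynomial in their bit length.
\end{theorem}

Zhou~\cite{Zhou26}, building on Wang~\cite{Wang26}, establishes the assumption
for $\rho=1.9601397040925$. The exponent in Theorem~\ref{thm:main} is then
below $1.981$.

This note gives a simpler proof of Theorem~\ref{thm:main}. The only earlier
proof we know is the original one. It imports the proximity decomposition
of~\cite{CLMZ25}, which rests on additive combinatorics. It then treats the
resulting parts with Monge matrix searching, Chan's profit grids, and shared
computations of packing and covering functions for many capacity intervals.
We replace all of these by one merging operation and one greedy exchange.
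Besides the convolution algorithm, we use only textbook tools such as sorting
and upper envelopes of lines.

\subsection{Technique overview}
Scale the profits so that $\OPT=\Theta(N)$, where $N=\Ot(1/\eps)$. We may then
lose a polylogarithmic amount of profit. We merge lists of partial solutions
in rounds. A round with $k$ merges sees profits up to $r=\Ot(N/k)$. The usual
method rounds profits to multiples of $1/k$, so that the $k$ errors sum to a
constant. Every merge is then a convolution of length about $N$, which is too
slow.

\paragraph{One convolution per multiplier}
We instead use profit buckets of width one, so the arrays have length about
$r$. For each multiplier $\lambda$ in a geometric grid of size $\Ot(k)$, one
convolution finds the solution maximizing
$\text{profit}-\lambda\cdot\text{weight}$ in every output bucket. Any other
solution in that bucket is matched, up to a loss of $1/k$, by a convex
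combination of two of these maximizers. There is only one capacity constraint,
so all but one of the $k$ combinations can be made integral at no loss.
The round costs $\Ot(k^2r^\rho)$, which suffices when $k\le\sqrt N$.

\paragraph{Fewer multipliers for similar efficiencies}
If the items in a merge have nearly equal profit-to-weight ratios, a smaller
grid centered at their ratio is enough. We hash the items so that an average
merge needs only $\Ot(r)$ multipliers. A round therefore costs
$\Ot(k\min\{k,r\}\,r^\rho)$, which is $\Ot(N^{1+\rho/2})$ for every $k$.

\subsection{Further related work}
The closest technique is that of Mao~\cite{Mao24}, who extends the Subset Sum
sparsification of Bringmann and Nakos~\cite{BN21} to two dimensions. The idea
of keeping local convex hulls, so that errors do not accumulate, comes from
that paper. It merges the hulls pair by pair, in quadratic total time. We
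sample them at common slopes, which turns a merge into ordinary convolutions.
Approximating a convex Pareto curve by optima of weighted sums is a known
method; see Diakonikolas and Yannakakis~\cite{DY08}. Our rounding step is the
familiar property of the multiple-choice knapsack relaxation~\cite{KPP04},
a special case of the Shapley--Folkman argument.

The hashing is a nonuniform version of Bringmann's two-layer color
coding~\cite{Bri17}, which was applied to Knapsack in~\cite{CMWW19}.
Lemma~\ref{lem:proximity} is a form of the efficiency-based proximity bound
of~\cite{Jin19,DJM23,CLMZ25weak}. The weak approximation scheme
of~\cite{CLMZ25weak} also subtracts a common efficiency from similar items,
and adds up efficiency ranges across a level of a merge tree. Profit bands and
the greedy treatment of tiny items are standard~\cite{IK75,Chan18}. For exact
Knapsack with small items, simplified algorithms were given by
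Vaughn~\cite{Vau26}.

\subsection{Paper outline}
After the notation in Section~\ref{sec:notation}, we develop the merging
operation in Section~\ref{sec:merging}. Section~\ref{sec:reduction} passes to a
single profit band, and Section~\ref{sec:proximity} splits a band into cells.
The proof of Theorem~\ref{thm:main} is completed in
Section~\ref{sec:algorithm}. Appendix~\ref{app:sharper}, which that proof does
not use, shows that the same method gives a smaller exponent when $\rho>3/2$.

\section{Notation}\label{sec:notation}
We delete all items with $p_i=0$ or $w_i>t$, and assume that some item is
left. Profits will later be scaled to rationals; weights stay integral.
Let $U$ be the smallest power of two that is at least the total weight of $I$.
We write $\log$ for the binary logarithm. The notation $\Ot$ hides factors
polylogarithmic in $n$, $1/\eps$, and the largest input integer.

A \emph{point} is a pair $z=(w(z),p(z))$. An item set $J$ has the point
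$z(J)=(w(J),p(J))$ formed by its total weight and profit. The
\emph{efficiency} of an item, or of a nonzero point, is its profit divided by
its weight. The efficiency of $z(J)$ lies between the least and the greatest
efficiency of an item in $J$. The \emph{spread} of a set of items or points is
\[
 \sigma=1-e_{\min}/e_{\max}\ \le\ \ln(e_{\max}/e_{\min}),
\]
where $e_{\min}$ and $e_{\max}$ are the extreme efficiencies of its nonzero
members. If there are none, $\sigma=0$.

A \emph{list} on $J$ is a set of points of subsets of $J$ that includes the
origin. We form the sumset $X+Y=\{x+y:x\in X,\,y\in Y\}$ of two lists only when
they are on disjoint item sets, so it is again a list. A point set $X$
\emph{approximates} a point $z$ \emph{with error $d$} if some $x\in X$ has
$w(x)\le w(z)$ and $p(x)\ge p(z)-d$. It approximates a set if it approximates
each member. Errors add when approximations are composed, and when sumsets are
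taken.

By negation, Assumption~\ref{ass:convolution} also covers the
$(\max,+)$-convolution $\max_{i+j=s}(F[i]+G[j])$ of arrays indexed by
$0,\dots,m-1$. An attaining index is found in the standard way: convolve
$mF[i]+i$ with $mG[j]$, and reduce the answer modulo $m$. Until
Section~\ref{sec:together}, we assume that every call is answered correctly.

\section{Merging for all capacities}\label{sec:merging}
\subsection{A grid of multipliers}
For an integer $k\ge1$ and a number $H\ge0$, put $K=\lfloor kH\rfloor+1$ and
\[
 D(k,H)=\left\{\pm\frac{i\,2^j}{kU}\ :\ i=0,\dots,2K,\ \ j=0,\dots,\log U\right\}.
\]
This set has $\Ot(1+kH)$ elements, and the largest is $2K/k>H$. Consecutive
elements $0\le x<x'$ satisfy
\begin{equation}\label{eq:gap}
 x'-x\le\max\left\{\frac1{kU},\ \frac xK\right\}.
\end{equation}
To see this, take the least $j\ge0$ with $x<2K\cdot2^j/(kU)$. Then
$x'-x\le2^j/(kU)$, and either $j=0$ or $x\ge K\cdot2^j/(kU)$.

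\begin{lemma}\label{lem:multipliers}
Let $Z$ be a finite set of points with integer weights in $[0,U]$, and let
$\mu$ be a number such that $p-\mu w$ varies by at most $H$ on $Z$. For each
$x\in D(k,H)$, let $u_x$ maximize $p-(\mu+x)w$ over $Z$. Then for every
$z\in Z$, some convex combination of two of the points $u_x$ has weight $w(z)$
and profit at least $p(z)-1/k$.
\end{lemma}
\begin{proof}
Translate $z$ to the origin and use the coordinates $w$ and $y=p-\mu w$. Now
$|w|\le U$ and $|y|\le H$ on $Z$, and we seek a combination with $w=0$ and
$y\ge-1/k$. Comparing $u_x$ with the origin gives
\begin{equation}\label{eq:support}
 x\,w(u_x)\le y(u_x)\le H .
\end{equation}
Since $D(k,H)$ is symmetric, we may reflect the $w$-axis and assume
$w(u_0)\ge0$. For the largest $x$, inequality~\eqref{eq:support} gives
$w(u_x)<1$, and hence $w(u_x)\le0$. So there are consecutive elements
$0\le x<x'$ with $w(u_x)\ge0\ge w(u_{x'})$. Choose $\alpha\in[0,1]$ such that
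$c=\alpha u_x+(1-\alpha)u_{x'}$ has weight zero. By~\eqref{eq:support},
\[
 y(c)\ge\alpha x\,w(u_x)+(1-\alpha)x'\,w(u_{x'})=-\alpha(x'-x)\,w(u_x).
\]
Finally, \eqref{eq:gap} and~\eqref{eq:support} give
$(x'-x)\,w(u_x)\le\max\{1/k,\,H/K\}=1/k$.
\end{proof}

\subsection{Merging two lists}
\begin{lemma}\label{lem:merge}
Let $X,Y$ be lists on disjoint item sets, and let $k\ge1$ be an integer. Let
$\sigma$ be the spread of $X\cup Y$, and let $r$ be the larger of $1$ and the
greatest profit in $X\cup Y$. We can compute a list $M_k(X,Y)\subseteq X+Y$
with the following property.
\begin{enumerate}[label=\textup{($*$)},leftmargin=*]
\item For every $z\in X+Y$, there are $u,v\in M_k(X,Y)$ with
$|p(u)-p(v)|\le2$ such that the segment $uv$ approximates $z$ with error $1/k$.
\end{enumerate}
The list has size $\Ot(R)$ and takes $\Ot(|X|+|Y|+R)$ time, where
$R=(1+k\min\{1,\sigma r\})\,r^\rho$.
\end{lemma}
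\begin{proof}
We may assume that $X\cup Y$ has a nonzero point. Let the \emph{bucket} $X_i$
consist of the points of $X$ with profit in $[i,i+1)$, and define $Y_j$
likewise. The sets
\[
 Z_s=\bigcup_{i+j=s}(X_i+Y_j)
\]
cover $X+Y$, and the profits in $Z_s$ lie in $[s,s+2)$.

If $\sigma r\ge1$, put $\mu=0$. Otherwise let $\mu$ be the least efficiency in
$X\cup Y$, so that $0\le p-\mu w\le\sigma p\le\sigma r$ on $X\cup Y$. In both
cases, $p-\mu w$ varies by at most $H=2\min\{1,\sigma r\}$ on each $Z_s$.

For every $\lambda\in\mu+D(k,H)$, compute the $(\max,+)$-convolution of
\[
 F[i]=\max_{z\in X_i}\bigl(p(z)-\lambda w(z)\bigr)
 \qquad\text{and}\qquad
 G[j]=\max_{z\in Y_j}\bigl(p(z)-\lambda w(z)\bigr),
\]
where an empty bucket gives $-\infty$. The attaining indices yield a maximizer
of $p-\lambda w$ over each nonempty $Z_s$. Let $M_k(X,Y)$ consist of all these
maximizers and the origin. Lemma~\ref{lem:multipliers}, applied to a set $Z_s$
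containing $z$, proves~($*$).

As a function of $\lambda$, the entry $F[i]$ is the upper envelope of $|X_i|$
lines, and similarly for $G[j]$. We build the envelopes once, in
$\Ot(|X|+|Y|)$ time, and evaluate them by binary search. Each of the
$\Ot(1+kH)$ multipliers then takes $\Ot(r^\rho)$ time and contributes $O(r)$
points.
\end{proof}

We break all ties by a fixed rule, so that $M_k(X,Y)$ depends only on $X$, $Y$,
and $k$.

\subsection{Merging many pairs at once}
A \emph{round} takes a sequence $L_1,\dots,L_{2k}$ of lists on pairwise
disjoint item sets and returns the $k$ lists $L'_j=M_k(L_{2j-1},L_{2j})$.
Its \emph{total spread} is $\sigma_1+\dots+\sigma_k$, where $\sigma_j$ is the
spread of $L_{2j-1}\cup L_{2j}$.

\begin{lemma}\label{lem:round}
A round has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The set $L'_1+\dots+L'_k$ approximates $L_1+\dots+L_{2k}$ with error $3$.
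\item Suppose that the input profits are at most $r$, where $r\ge1$, and that
the total spread is $\Ot(1)$. Then the output has size $\Ot((kr)^{1+\rho/2})$.
The running time is within the same bound, plus time near-linear in the size of
the input lists.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $z=z_1+\dots+z_k$ with $z_j\in L_{2j-1}+L_{2j}$. By~($*$), there are
$u_j,v_j\in L'_j$ with $|p(u_j)-p(v_j)|\le2$ and $\alpha_j\in[0,1]$ such that
\[
 \sum_{j=1}^k\bigl(\alpha_ju_j+(1-\alpha_j)v_j\bigr)
\]
has weight at most $w(z)$ and profit at least $p(z)-1$. Weight and profit are
affine in the coefficients $\alpha_j$. If two coefficients are fractional, we
can therefore move them in a direction that preserves the weight and does not
lower the profit, until one of them reaches $0$ or $1$. Repeat this until at
most one coefficient is fractional. Replace that term by the lighter of its
two endpoints. The weight does not increase, and the profit drops by at most
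$2$.

(ii) The quantities $R$ of Lemma~\ref{lem:merge} sum to at most
\[
 \Bigl(k+k\min\Bigl\{k,\ r\sum_j\sigma_j\Bigr\}\Bigr)r^\rho
 =\Ot\bigl(k\min\{k,r\}\,r^\rho\bigr).
\]
The claim follows from $\min\{k,r\}\le k^{\rho/2}r^{1-\rho/2}$.
\end{proof}

\section{Reducing the problem}\label{sec:reduction}
Let $\ell=\lceil\log(n+1/\eps+2)\rceil$, and let $C$ be a large constant
depending on $a$. Let $N$ and $h$ be the smallest powers of two with
\[
 N\ge C\ell^2/\eps\qquad\text{and}\qquad h\ge a\ell+\log N+32 .
\]
Thus $N=\Ot(1/\eps)$ and $h=\Ot(1)$. The better of the greedy prefix and the
best single item has a profit $P$ with $P\le\OPT\le2P$. Multiply all profits
by $N/(4P)$, so that
\[
 N/4\le\OPT\le N/2 .
\]
Call an item \emph{tiny} if its profit is now below $1$. The other items form
the \emph{bands} $I_q=\{i:q\le p_i<2q\}$ for $q=1,2,4,\dots,N/2$.
Fix an optimal solution $S$, which the algorithm does not know. Each band gives
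a reduced problem $\mathrm{RP}(q)$:
\begin{quote}
Compute a list on $I_q$ whose profits are $\Ot(N)$ and which approximates
$z(S\cap I_q)$ with error $3\log(2Nh^2)$.
\end{quote}

\begin{lemma}\label{lem:reduction}
Given solutions of all the problems $\mathrm{RP}(q)$, of total size $Q$, we can
find the point of a feasible set with profit at least $\OPT/(1+\eps)$ in
$\Ot(n+Q+N^{1+\rho/2})$ time.
\end{lemma}
\begin{proof}
Sort the tiny items by nonincreasing efficiency, and form the list of their
feasible prefixes. Let $S_0$ be the set of tiny items in $S$. The longest
prefix of weight at most $w(S_0)$ has profit at least $p(S_0)-1$, because it
is less than one item short of the fractional optimum for capacity $w(S_0)$.
So this list approximates $z(S_0)$ with error $1$.

We now have $1+\log N$ lists. Pad their number to a power of two with copies of
$\{(0,0)\}$, and apply rounds until one list remains. These rounds have
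$k=O(\log N)$, profits $\Ot(N)$, and total spread at most $k$, so
Lemma~\ref{lem:round}(ii) gives the time bound.

By Lemma~\ref{lem:round}(i), the last list approximates $z(S)$ with error
$O(\log^2(Nh))=O((\ell+\log C)^2)$. For large $C$, this is at most
$C\ell^2/8\le\eps\,\OPT/2$. Its most profitable point of weight at most $t$
thus has profit at least $(1-\eps/2)\OPT\ge\OPT/(1+\eps)$.
\end{proof}

\section{A decomposition into cells}\label{sec:proximity}
Fix a band $I_q$ and put $B=N/q$, a power of two. Any $B$ items of the band
have profit at least $N>\OPT$, so a feasible set contains fewer than $B$ of
them. The \emph{head} consists of the $B$ most efficient items of the band, or
of the whole band if it is smaller. The other items of the band form the
\emph{tail}. If the tail is nonempty, let $\gamma$ be the least efficiency in
the head, and define the \emph{deficit} of a tail item $i$ as
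\[
 d_i=1-\frac{p_i}{\gamma w_i}\in[0,1).
\]
Let $T$ be the set of tail items in $S$.

\begin{lemma}\label{lem:proximity}
The deficits of the items in $T$ sum to at most $2$.
\end{lemma}
\begin{proof}
Assume $T\ne\emptyset$, so that the head has $B$ items. Remove $T$ from $S$.
Then insert the head items outside $S$ one at a time, stopping just before the
inserted weight would exceed $w(T)$. The set stays feasible, so we must stop
before the whole head is in it. The inserted items and the next one together
have profit at least $\gamma w(T)$. The inserted items alone thus have profit
at least $\gamma w(T)-2q$, and this is at most $p(T)$ because $S$ is optimal.
Since $\gamma w_i\ge p_i\ge q$ in the tail,
\[
 2q\ge\gamma w(T)-p(T)=\sum_{i\in T}\gamma w_id_i\ge q\sum_{i\in T}d_i .
 \qedhere
\]
\end{proof}

We distribute the band over a row of $B$ \emph{head cells} followed by $B$
\emph{tail cells}. The $j$th head cell holds the $j$th most efficient item, if
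there is one. Each tail item $i$ independently goes to the $j$th tail cell,
where $j$ is uniform in
\[
 \{\,j\in\{1,\dots,B\}:\ j\,d_i\le1\,\}.
\]

\begin{lemma}\label{lem:cells}
The cells have the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item A given cell holds $h$ or more items of $S$ with probability at most
$2^{-h}$.
\item If the row is cut into runs of equally many consecutive cells, the
spreads of the item sets of the runs sum to $\Ot(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This is clear for a head cell. A tail item $i$ has either $B$ choices or
$\lfloor1/d_i\rfloor\ge1/(2d_i)$ choices. It therefore enters a given cell with
probability at most $1/B+2d_i$. By $|T|<B$ and Lemma~\ref{lem:proximity}, these
probabilities sum to at most $5$ over $T$. A union bound over the $h$-element
subsets of $T$ gives probability at most $5^h/h!$, which is at most $2^{-h}$
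since $h\ge32$.

(ii) A single run has spread at most $1$. If there are several, each lies among
the head cells or among the tail cells. The head is sorted, and its
efficiencies lie in $[q/t,2q]$. Hence the bounds $\ln(e_{\max}/e_{\min})$ for
the nonempty head runs sum to at most $\ln(2t)$. In a run starting at the $j$th
tail cell, all efficiencies lie in $[(1-1/j)\gamma,\gamma]$, so the spread is
at most $1/j$. These bounds sum to at most $1+\ln B$.
\end{proof}

\section{The algorithm}\label{sec:algorithm}
\subsection{Tackling a band}
\begin{lemma}\label{lem:band}
The problem $\mathrm{RP}(q)$ can be solved in $\Ot(n+N^{1+\rho/2})$ time, with
failure probability at most $4B\cdot2^{-h}$.
\end{lemma}
\begin{proof}
Form the $2B$ cells, and proceed as follows.
\begin{enumerate}[leftmargin=*]
\item Run $h$ independent \emph{trials}. In a trial, each item of the band
independently gets one of $h^2$ colors uniformly at random. For each cell and
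color, form a list of the origin and the points of the single items with that
cell and color. Order these $2Bh^2$ lists by cell and then by color, and apply
$2\log h$ rounds. This leaves one list per cell.
\item For each cell, take the union of its $h$ lists.
\item Apply $\log(2B)$ rounds to the $2B$ unions, and return the remaining list.
\end{enumerate}

\paragraph{Error}
Call a trial \emph{good} for a cell if the items of $S$ in that cell receive
distinct colors. If there are fewer than $h$ such items, a trial fails to be
good with probability at most $\binom h2/h^2<1/2$. By
Lemma~\ref{lem:cells}(i), every cell has a good trial, except with probability
at most $2B\cdot2\cdot2^{-h}$.

Pick a good trial for each cell, and consider the sequence of $2Bh^2$ initial
lists in which each cell uses its picked trial. The sumset of this sequence
contains $z(S\cap I_q)$. A merge in the first $2\log h$ rounds involves only one
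cell, and its result depends only on its two inputs and on $k$. Applying these
rounds to our sequence would therefore produce, for each cell, exactly the list
computed in its picked trial. That list is contained in the union of Step~2.
By Lemma~\ref{lem:round}(i), the output approximates $z(S\cap I_q)$ with error
$3(2\log h+\log(2B))\le3\log(2Nh^2)$.

\paragraph{Running time}
In a round with $2k$ input lists, each input point comes from at most $Bh^2/k$
items. Its profit is thus at most $r=2qBh^2/k$, and $kr=2Nh^2=\Ot(N)$. In
particular, the profits in the returned list are at most $4Nh^2$.

A round of Step~1 has at most $h^2$ merges within each cell. The merges in a
round of Step~3 correspond to runs of equally many cells. The spread of a merge
is at most that of the items in its cell or run. So every round has total
spread $\Ot(1)$ by Lemma~\ref{lem:cells}(ii). There are $\Ot(1)$ rounds in all,
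and the initial lists have total size $\Ot(n+N)$. The time bound now follows
from Lemma~\ref{lem:round}(ii).
\end{proof}

\subsection{Putting things together}\label{sec:together}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Solve the $\log N$ reduced problems by Lemma~\ref{lem:band}, and combine them
by Lemma~\ref{lem:reduction}. This takes
$\Ot(n+N^{1+\rho/2})=\Ot(n+(1/\eps)^{1+\rho/2})$ time. Each merged point stores
pointers to its two summands, so the item set behind the final point can be
recovered in $\Ot(n+N)$ time.

The random cells and colors fail with probability at most
$\sum_q4(N/q)2^{-h}\le8N2^{-h}\le2^{-a\ell}/2$. The number of convolution calls
is at most some $Q'=\Ot(N^2)$ known in advance. Run each with
$\eta=2^{-a\ell}/(2Q')$, which costs a polylogarithmic factor. The total failure
probability is then at most $2^{-a\ell}\le(n+1/\eps+2)^{-a}$.

If a call errs, we ignore any reported index pair that does not name two
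nonempty buckets. Every stored point is then still the point of an item set,
and every list contains the origin. Feasibility and the time bound therefore
hold for all random choices.
\end{proof}

\paragraph{Bit complexity}
Let $\mathcal L$ be $\ell$ plus the largest bit length in the input. In
Lemma~\ref{lem:merge}, the number $\mu$ is either the efficiency of a point of
some weight $w\le U$, or zero, in which case put $w=1$. Multiplying both arrays
by $4P\cdot w\cdot kU$ turns their finite entries into integers of
$O(\mathcal L)$ bits, as Assumption~\ref{ass:convolution} requires. All other
numbers are rationals of $O(\mathcal L)$ bits. Every factor hidden by $\Ot$ is
thus polynomial in $\mathcal L$, and $\mathcal L=O(\ell)$ for polynomially
bounded inputs. This gives both time bounds in the theorem.

\section{Conclusion}\label{sec:conclusion}
The theorem of~\cite{CLMZ26} follows from a single operation, applied in
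balanced rounds: keep the Lagrangian optima of each profit bucket. The exponent
$1+\rho/2$ comes from the middle round, where the number of merges, the number
of multipliers per merge, and the array length are all about $\sqrt{1/\eps}$.
We do not know whether $\Ot(n+(1/\eps)^\rho)$ time is possible.

\section*{AI Disclosure}
The proofs and the text of this note were produced by Claude, an AI model made
by Anthropic.

\appendix
\section{A smaller exponent for \texorpdfstring{$\rho>3/2$}{rho > 3/2}}
\label{app:sharper}
In rounds with large $k$, one can instead add the convex hulls of the buckets
pair by pair, as Mao~\cite{Mao24} does. Lemma~\ref{lem:multipliers} keeps these
hulls small.

\begin{corollary}\label{cor:sharper}
For $\rho>3/2$, Theorem~\ref{thm:main} holds with $1+\rho/2$ replaced by the
smaller exponent $2-(2-\rho)/(5-2\rho)$. For $\rho=1.9601397040925$, this is
below $1.964$.
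\end{corollary}
\begin{proof}
We give a second way to obtain property~($*$) of Lemma~\ref{lem:merge}. For a
nonempty bucket $X_i$, take the increasing part of its upper convex hull, with
weight on the horizontal axis. This concave chain approximates $X_i$ with error
zero. Cut its vertex sequence into at most $g=\lceil\sqrt k\rceil$ arcs, on each
of which the profit varies by at most $1/g$. Let $X'_i$ contain the end
vertices of all arcs and, for each $\lambda\in D(2k,1/g)$, a vertex maximizing
$p-\lambda w$ on the whole chain. Then $|X'_i|=\Ot(\sqrt k)$.

By concavity, $p-\lambda w$ is monotone on every arc that misses the chosen
maximizer. So its maximum on each arc is attained in $X'_i$. Apply
Lemma~\ref{lem:multipliers} to the vertices of each arc, with $\mu=0$, $H=1/g$,
and $2k$ in place of $k$. It shows that $\conv(X'_i)$ approximates every vertex
with error $1/(2k)$. By convexity it does the same for the chain, and hence for
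$X_i$. Define $Y'_j$ likewise.

For each of the $O(r^2)$ pairs of nonempty buckets, compute the polygon
$\conv(X'_i)+\conv(Y'_j)$ in $\Ot(\sqrt k)$ time by merging the two edge
sequences. Output the vertices of all these polygons, and the origin. The
vertices of a polygon lie in $X_i+Y_j$, and its upper boundary approximates
$X_i+Y_j$ with error $1/k$. Thus~($*$) holds, with $R=r^2\sqrt k$.

Every round of the algorithm has $kr=\Ot(N)$. Apart from reading its input, it
costs $\Ot(N^2/\sqrt k)$ with this merge and $\Ot(k^{2-\rho}N^\rho)$ with
Lemma~\ref{lem:merge}. Choose the merge according to $k$, taking the smaller
bound. The two bounds meet at $k=N^{(4-2\rho)/(5-2\rho)}$, where they equal
$\Ot(N^{2-(2-\rho)/(5-2\rho)})$. The error analysis uses only~($*$), and is
unchanged.
\end{proof}

\end{document}
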